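\documentclass[a4paper,11pt]{article}

\title{The Bleak--Quick presentations of Thompson's group~$V$:\\
  a short proof by lifting symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{theorem}

\numberwithin{equation}{section}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\swap}[2]{(#1\;#2)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}[1]{$\mathcal{R}#1$}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\qed}{\hspace*{\fill}$\square$}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{proof}[1][Proof]{%
  \begin{trivlist}\item\textsc{#1:}}{\qed\end{trivlist}}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bleak and Quick that
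  R.~Thompson's group~$V$ has a presentation by permutations with
  three generators and eight relations.  Their infinite presentation
  by transpositions follows at once.  The eight relations are shown to
  produce symmetric groups of degrees $4$, $5$, $6$ and~$7$ in turn,
  after which the symmetric groups of larger degree appear with no
  further calculation.  From these we construct the isomorphism
  directly.  The argument uses only the definition of~$V$ and classical
  presentations of the finite symmetric groups.
\end{abstract}

\section{Introduction}

This article concerns two presentations of R.~Thompson's group~$V$
found by Bleak and Quick~\cite{BQ}.  Both treat~$V$ as a symmetric
group on the basic open subsets of Cantor space.  The first has a
generator for every transposition of two such sets.  The second, which
is the principal result of~\cite{BQ}, has three generators and eight
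relations.  Our purpose is to give a simple explanation of why those
eight relations are enough.

The proof in~\cite{BQ} derives more than thirty families of identities
between transpositions of words of length at most~$3$.  These are used
to check the fourteen relations of Thompson's presentation, as recorded
by Cannon, Floyd and Parry~\cite{CFP}, and the simplicity of~$V$ then
completes the argument.  Quick's extension to the groups~$nV$
in~\cite{Quick} likewise reduces to an earlier presentation, and the
recent presentation of~$V$ by Zeytin~\cite{Zeytin} takes the theorem of
Bleak and Quick as its starting point.

We shall work with whole symmetric groups instead of individual
identities.  Each partition of Cantor space into $n$~basic open sets
gives a copy of~$S_{n}$ in~$V$, and we ask whether it lifts to the
abstract group.  Splitting one part of the partition increases~$n$ by
one.  To lift the group obtained by splitting two parts, we need a
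single commutation condition, which mentions four parts.  When there is
a fifth part, it can be split without disturbing those four, so the
condition passes to the finer partition.  Calculation is therefore
required only for $n = 4$ and $n = 5$.  Once symmetric groups of all
large degrees have been lifted, they determine a homomorphism from~$V$
to the abstract group.  Neither an earlier presentation of~$V$ nor its
simplicity is needed.

The closest earlier work to this approach is that of
Brown~\cite{Brown}, who used an action on a simply connected complex to
express~$V$ as the direct limit of a triangle of finite groups with
vertex groups $S_{5}$, $S_{6}$ and~$S_{7}$.  Our
Proposition~\ref{prop:criterion} should be regarded as an algebraic
form of his result.  We prove it from scratch, by the induction just
described followed by an argument with expansions of bases of the kind
familiar from Higman~\cite{Higman} and~\cite{CFP}.  Two steps in
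Section~\ref{sec:verify} are adapted from~\cite[Section~3]{BQ}, and we
point these out where they occur.

\subsection{A guide to the contents}

Section~\ref{sec:prelims} introduces our terminology and deduces the
theorems from two propositions.  Section~\ref{sec:expand} contains the
inductive step on which both propositions rely.  All the calculation
with the eight relations is in Section~\ref{sec:verify}, and the
homomorphism from~$V$ is built in Section~\ref{sec:inverse}.

\subsection{Notation and the statements of the theorems}

Let $X = \{0,1\}$, let $X^{\ast}$ be the set of finite words over~$X$,
and let $\C = X^{\omega}$.  Two words are \emph{incomparable}, written
$\alpha \perp \beta$, if neither is a prefix of the other.  A
\emph{basis} is a finite set~$B$ of words such that the sets~$\beta\C$,
for $\beta \in B$, partition~$\C$.  Maps act on the right, and
$g^{h} = h^{-1}gh$.

For a bijection~$v$ of~$\C$, we write $\gamma \cdot v = \delta$ if
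$(\gamma w)v = \delta w$ for all $w \in \C$.  If there is no such
word~$\delta$, then $\gamma \cdot v$ is undefined.  The group~$V$
consists of the bijections~$v$ for which $\beta \cdot v$ is defined for
all~$\beta$ in some basis~$B$.  We then say that $v$ \emph{carries}~$B$
to the basis~$B \cdot v$.  When $\alpha \perp \beta$, the
\emph{transposition} $t_{\alpha,\beta} \in V$ interchanges the prefixes
$\alpha$ and~$\beta$ and fixes all points outside
$\alpha\C \cup \beta\C$.  Thus $\gamma \cdot t_{\alpha,\beta}$ is
defined unless $\gamma$ is a proper prefix of $\alpha$ or~$\beta$.

The results to be proved are Theorems~1.1 and~1.2 of~\cite{BQ}.

\begin{thm}[Bleak--Quick]
  \label{thm:inf}
  Let $P$ be the group with a generator~$s_{\alpha,\beta}$ for each
  pair of words $\alpha \perp \beta$ and with relations
  \begin{equation}
    s_{\alpha,\beta}^{2} = 1, \qquad
    {s_{\alpha,\beta}}^{s_{\gamma,\delta}} =
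    s_{\alpha \cdot t_{\gamma,\delta},\, \beta \cdot t_{\gamma,\delta}},
    \qquad
    s_{\alpha,\beta} = s_{\alpha0,\beta0} \, s_{\alpha1,\beta1},
    \label{eq:inf}
  \end{equation}
  the second being imposed whenever its right-hand side is defined.
  Then $s_{\alpha,\beta} \mapsto t_{\alpha,\beta}$ defines an
  isomorphism $P \to V$.
\end{thm}

In the next statement, each symbol~$\swap{\alpha}{\beta}$ abbreviates a
word in $a$, $b$ and~$c$, given in Equation~\eqref{eq:defs} below.

\begin{thm}[Bleak--Quick]
  \label{thm:main}
  Let $G$ be the group with generators $a$, $b$, $c$ and the eight
  relations
  \begin{itemize}
  \item[\R1.] $a^{2} = b^{3} = (ab)^{4} = 1$;
  \item[\R2.] $\swap{1}{01}^{\swap{1}{00}} = \swap{00}{01}$;
  \item[\R3.] $\swap{1}{00} = \swap{10}{000} \, \swap{11}{001}$;
  \item[\R4.] $[\swap{00}{010}, \swap{10}{111}] =
    [\swap{00}{011}, \swap{10}{111}] = 1$;
  \item[\R5.] $[\swap{000}{010}, \swap{10}{110}] = 1$.
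  \end{itemize}
  Then $a \mapsto t_{00,01}$, \ $b \mapsto t_{01,10}\,t_{01,11}$, \
  $c \mapsto t_{1,00}$ defines an isomorphism $G \to V$.
\end{thm}

Bleak and Quick also convert Theorem~\ref{thm:main}, by Tietze
transformations and a computer calculation, into a presentation with
two generators and seven relations.  We do not revisit that conversion.

\section{Preliminaries and the proofs of the two theorems}
\label{sec:prelims}

We first make the presentation of~$G$ explicit and then describe the
structure that we shall look for inside it.  The proofs of the theorems
close the section, subject to two propositions established later.

\subsection{\boldmath The maps from $G$ to~$P$ and from $P$ to~$V$}

The abbreviations are those of~\cite{BQ}.  For $x \in X$, put
\begin{equation}
  \begin{gathered}
    \swap{00}{01} = a, \qquad \swap{00}{10} = a^{b}, \qquad
    \swap{00}{11} = a^{b^{-1}}, \\
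    \swap{01}{1x} = \swap{00}{1x}^{a}, \qquad \swap{10}{11} = a^{bab}, \\
    \swap{1}{00} = c, \qquad \swap{1}{01} = c^{a}, \qquad
    \swap{1}{000} = \swap{00}{10}^{c}, \qquad
    \swap{1}{010} = \swap{00}{10}^{ca}, \\
    \swap{00}{01x} = \swap{00}{1x}^{cac}, \qquad
    \swap{01}{00x} = \swap{00}{01x}^{a}, \qquad
    \swap{1x}{00x} = \swap{01}{00x}^{\swap{01}{1x}}, \\
    \swap{10}{11x} = \swap{00}{01x}^{\swap{00}{10}\,\swap{01}{11}},
    \qquad
    \swap{000}{010} = \swap{1}{000}^{\swap{1}{010}}.
  \end{gathered}
  \label{eq:defs}
\end{equation}
Substituting these into \R1--\R5 gives exactly the words listed
in~\cite[Theorem~2.1]{BQ}.

We use two classical facts about symmetric groups (see~\cite{CM}).
First, \R1 is a presentation of~$S_{4}$.  Second, $S_{k}$ is presented
by its adjacent transpositions $\sigma_{1}, \dots, \sigma_{k-1}$ and
the \emph{Coxeter relations}
\[
\sigma_{i}^{2} = 1, \qquad (\sigma_{i}\sigma_{i+1})^{3} = 1, \qquad
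[\sigma_{i},\sigma_{j}] = 1 \quad \text{for $|i-j| \geq 2$}.
\]

The transpositions in~$V$ satisfy~\eqref{eq:inf}, so there is a
homomorphism $\phi \colon P \to V$ with
$\phi(s_{\alpha,\beta}) = t_{\alpha,\beta}$.  There is also a
homomorphism $\theta \colon G \to P$ given by
\[
a \mapsto s_{00,01}, \qquad b \mapsto s_{01,10}\,s_{01,11}, \qquad
c \mapsto s_{1,00}.
\]
Indeed, conjugating~$s_{\alpha,\beta}$ by itself shows that
$s_{\alpha,\beta} = s_{\beta,\alpha}$.  By the first two families
in~\eqref{eq:inf} and the Coxeter relations, the~$s_{\kappa,\lambda}$
with $\kappa,\lambda \in X^{2}$ multiply as the transpositions
of~$S_{4}$ do, which gives~\R1.  The second family shows that each
word~$\swap{\alpha}{\beta}$ in~\eqref{eq:defs} is sent
to~$s_{\alpha,\beta}$, and then \R2--\R5 become instances
of~\eqref{eq:inf}.

\subsection{Lifts and frames}

For a finite set~$A$ of pairwise incomparable words, let
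$\Sym(A) \leq V$ be the symmetric group generated by
the~$t_{\alpha,\beta}$ with $\alpha,\beta \in A$.  If $B$ is a basis and
$\lambda \in B$, the \emph{expansion}~$B_{\lambda}$ is the basis
obtained by replacing~$\lambda$ with $\lambda0$ and~$\lambda1$.  We
write $B_{\lambda\nu}$ for the result of expanding at two distinct words
of~$B$, and $B \setminus \lambda$ for $B \setminus \{\lambda\}$.

Let $\Gamma$ be a group with a homomorphism $\pi \colon \Gamma \to V$,
and write $\gamma \cdot g$ for $\gamma \cdot \pi(g)$.  A \emph{lift}
of~$A$ is a subgroup $\Sigma \leq \Gamma$ that $\pi$ maps isomorphically
onto~$\Sym(A)$.  For $A' \subseteq A$, exactly one subgroup of~$\Sigma$
is a lift of~$A'$, and we denote it by~$\Sigma[A']$.  If $A \cdot g$ is
defined, then $\Sigma^{g}$ is a lift of~$A \cdot g$.  Our way of
producing lifts is as follows.  List~$A$ in some order and choose an
element of~$\Gamma$ above the transposition of each consecutive pair.
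If these elements satisfy the Coxeter relations, then they generate a
group of order at most~$|A|!$ that maps onto~$\Sym(A)$, and so they
generate a lift.

Let $B$ be a basis with $|B| \geq 4$.  A \emph{frame} on~$B$ consists of
a lift~$\Sigma$ of~$B$ and a lift~$\Sigma_{\lambda}$ of~$B_{\lambda}$
for each $\lambda \in B$, such that
\begin{equation}
  \Sigma[B \setminus \lambda] \leq \Sigma_{\lambda}
  \qquad \text{and} \qquad
  (\Sigma_{\lambda})^{g} = \Sigma_{\lambda \cdot g}
  \quad \text{for all $g \in \Sigma$}.
  \label{eq:frame}
\end{equation}
To specify a frame it is enough to give~$\Sigma$ and
\emph{one}~$\Sigma_{\lambda}$ containing $\Sigma[B \setminus \lambda]$.
The second condition then defines the others without ambiguity, because
$\Sigma[B \setminus \lambda]$ is the stabiliser of~$\lambda$ in~$\Sigma$.

For distinct $\kappa,\lambda \in B$, let $\swap{\kappa}{\lambda}$ be the
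element of~$\Sigma$ above~$t_{\kappa,\lambda}$, and set
\[
T(\kappa,\lambda) = \Sigma_{\lambda}[\{\kappa,\lambda0,\lambda1\}]
\cong S_{3}.
\]
We consider a commutation condition and a splitting condition on a
frame:
\begin{itemize}
\item[(C)] $T(\kappa,\lambda)$ commutes elementwise with $T(\mu,\nu)$,
  for all distinct $\kappa,\lambda,\mu,\nu \in B$;
\item[(S)] $\swap{\lambda}{\nu} \in \langle T(\kappa,\lambda),
  T(\kappa,\nu) \rangle$, for all distinct $\kappa,\lambda,\nu \in B$.
\end{itemize}
We have $T(\kappa,\lambda)^{g} = T(\kappa \cdot g, \lambda \cdot g)$ for
$g \in \Sigma$, and $\Sigma$ induces every permutation of~$B$.  Hence
\emph{each condition need only be checked for one choice of words}.

\subsection{Proofs of the theorems}

The following are proved in Sections~\ref{sec:verify}
and~\ref{sec:inverse}, respectively.

\begin{prop}
  \label{prop:G}
  With respect to $\pi = \phi \circ \theta$, the group~$G$ is generated
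  by the subgroups of a frame on $\{000,001,01,10,11\}$ that satisfies
  {\normalfont(C)} and {\normalfont(S)}.
\end{prop}

\begin{prop}
  \label{prop:criterion}
  Let $\pi \colon \Gamma \to V$ be a homomorphism.  Suppose that
  $\Gamma$ is generated by the subgroups of a frame, on a basis with at
  least five words, that satisfies {\normalfont(C)} and
  {\normalfont(S)}.  Then $\pi$ is an isomorphism.
\end{prop}

Together these say that $\phi \circ \theta$ is an isomorphism, which is
Theorem~\ref{thm:main}.

Theorem~\ref{thm:inf} follows once we know that $\theta$ is surjective.
By the third family in~\eqref{eq:inf}, it suffices to show that
$s_{\alpha,\beta} \in \theta(G)$ when $\alpha$ and~$\beta$ have length
at least~$2$.  We use induction on their total length, the case
$\alpha,\beta \in X^{2}$ being known.  Suppose that $\alpha$, say, has
length at least~$3$.  After conjugating by an element
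of~$\theta(\langle a,b \rangle)$, we may assume that $\alpha$ begins
with~$00$ and that $\beta$ begins with $00$ or~$01$.  If $\beta$ begins
with~$00$, it also has length at least~$3$, since $\alpha \perp \beta$.
Conjugation by $s_{1,00} = \theta(c)$ now reduces the total length and
leaves both words of length at least~$2$.  This completes the induction.

\section{Expanding a frame}
\label{sec:expand}

Fix a frame on a basis~$B$.  For distinct $\lambda,\nu \in B$, define
\[
\Sigma_{\lambda\nu} = \Sigma_{\nu\lambda} =
\bigl\langle \Sigma_{\lambda}[B_{\lambda} \setminus \nu], \;
\Sigma_{\nu}[B_{\nu} \setminus \lambda] \bigr\rangle .
\]
This group contains $T(\kappa,\lambda)$ and~$T(\kappa,\nu)$ for every
other $\kappa \in B$, so (S) implies
$\swap{\lambda}{\nu} \in \Sigma_{\lambda\nu}$.  Also
$(\Sigma_{\lambda\nu})^{g} = \Sigma_{\lambda \cdot g,\, \nu \cdot g}$
for $g \in \Sigma$.

\begin{lemma}
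  \label{lem:glue}
  If the frame satisfies {\normalfont(C)}, then $\Sigma_{\lambda\nu}$
  is a lift of~$B_{\lambda\nu}$.
\end{lemma}

\begin{proof}
  List $B_{\lambda\nu}$ as
  $\lambda0, \lambda1, \kappa_{1}, \dots, \kappa_{k}, \nu0, \nu1$, where
  $k \geq 2$.  Lift the first two adjacent transpositions
  to~$\Sigma_{\lambda}$, the last two to~$\Sigma_{\nu}$, and the rest
  to~$\Sigma$.  By~\eqref{eq:frame}, those in the last class lie in both
  $\Sigma_{\lambda}$ and~$\Sigma_{\nu}$, and the chosen elements
  generate~$\Sigma_{\lambda\nu}$.  Every Coxeter relation between them
  takes place within $\Sigma_{\lambda}$ or~$\Sigma_{\nu}$, and so holds,
  apart from those requiring one of the first two to commute with one of
  the last two.  These hold because $T(\kappa_{1},\lambda)$ commutes
  with~$T(\kappa_{k},\nu)$.
\end{proof}

\begin{lemma}
  \label{lem:expand}
  Suppose that the frame satisfies {\normalfont(C)} and
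  {\normalfont(S)}, and let $\alpha \in B$.  Then there is a frame
  on~$B_{\alpha}$, whose subgroups we mark with primes, such that
  \[
  \Sigma' = \Sigma_{\alpha}, \qquad
  \Sigma'_{\lambda} = \Sigma_{\alpha\lambda}, \qquad
  T'(\kappa,\lambda) = T(\kappa,\lambda)
  \]
  for all distinct $\kappa,\lambda \in B \setminus \alpha$.  The new
  frame satisfies~{\normalfont(S)}.  If $|B| \geq 5$, it also
  satisfies~{\normalfont(C)}.
\end{lemma}

\begin{proof}
  Choose $\lambda \in B \setminus \alpha$.  By Lemma~\ref{lem:glue},
  $\Sigma_{\alpha\lambda}$ is a lift of~$B_{\alpha\lambda}$, and it
  contains $\Sigma_{\alpha}[B_{\alpha} \setminus \lambda]$.  So there is
  a frame with $\Sigma' = \Sigma_{\alpha}$ and
  $\Sigma'_{\lambda} = \Sigma_{\alpha\lambda}$.  For any other
  $\nu \in B \setminus \alpha$, the element~$\swap{\lambda}{\nu}$ lies
  in both $\Sigma$ and~$\Sigma'$, and conjugating by it gives
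  $\Sigma'_{\nu} = \Sigma_{\alpha\nu}$.  Since $\Sigma_{\alpha\lambda}$
  contains~$T(\kappa,\lambda)$, we have
  $T'(\kappa,\lambda) = T(\kappa,\lambda)$.

  An instance of (C) or~(S) whose words all lie in
  $B \setminus \alpha$ is therefore the same statement for the two
  frames.  There is such an instance of~(S), since
  $|B \setminus \alpha| \geq 3$, and there is one of~(C) when
  $|B \setminus \alpha| \geq 4$.  One instance of each suffices.
\end{proof}

\section{\boldmath Verifying the conditions in~$G$}
\label{sec:verify}

In this section we prove Proposition~\ref{prop:G}.  We construct a frame
on~$X^{2}$, check (C) and~(S) for it, and expand it once.

\subsection{\boldmath Relations \R1--\R3: a frame on~$X^{2}$}

By~\R1, the group $\Sigma = \langle a,b \rangle$ is a lift of~$X^{2}$.
Its transpositions are the six words $\swap{\kappa}{\lambda}$ with
$\kappa,\lambda \in X^{2}$ in~\eqref{eq:defs}.  Relation~\R2 says that
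$c^{ac} = a$.  Hence $c^{2} = 1$ and $cac = aca$.  For $x \in X$, write
$\bar{x} = 1-x$ and
\[
e = \swap{10}{11}, \qquad r_{x} = \swap{01}{1x}, \qquad
d_{x} = \swap{1x}{00x}.
\]
Since $caca = ac$, the definitions~\eqref{eq:defs} give
\[
\swap{01}{00x} = \swap{00}{1x}^{ac} = r_{x}^{\,c}
\qquad \text{and} \qquad
d_{x} = r_{x} c r_{x} c r_{x}.
\]
Relation~\R3 says that $c = d_{0}d_{1}$.  As observed in~\cite{BQ},
these three elements are involutions and so commute.  Therefore
\[
d_{\bar{x}} = d_{x}c = (r_{x}c)^{3}.
\]
It follows that $(r_{x}c)^{6} = 1$.  Moreover, conjugation by~$r_{x}$
inverts~$r_{x}c$, so $r_{x}$ commutes with the involution~$d_{\bar{x}}$.
Conjugating $[d_{x}, r_{\bar{x}}] = 1$ first by~$r_{x}$ and then by~$c$
yields
\[
[r_{x}^{\,c}, e] = 1 \qquad \text{and} \qquad [r_{x}, e^{c}] = 1
\qquad \text{for both $x \in X$}.
\]
In particular, $e^{c}$ commutes with $e \in \langle r_{0},r_{1} \rangle$.

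Now consider the involutions
\[
e^{c}, \qquad r_{0}^{\,c}, \qquad r_{0}, \qquad e,
\]
which lie above the adjacent transpositions of the list
$001, 000, 01, 10, 11$.  We have just shown that non-consecutive ones
commute.  We also have $(r_{0}e)^{3} = 1$ in~$\Sigma$, hence
$(e^{c}r_{0}^{\,c})^{3} = 1$, and
$(r_{0}^{\,c}r_{0})^{3} = (cr_{0})^{6} = 1$.  So they generate a
lift~$\Sigma_{00}$ of $\{000,001,01,10,11\}$.  It contains
$\langle r_{0},e \rangle = \Sigma[\{01,10,11\}]$, and thus determines a
frame on~$X^{2}$.

The group~$\Sigma_{00}$ also contains $\langle r_{0},e \rangle^{c}$, and
hence the elements $\swap{01}{00x}$, $d_{x}$ and~$c$.  For distinct
$\kappa,\lambda \in X^{2}$, we now write $\swap{\kappa}{\lambda x}$
and~$\swap{\lambda0}{\lambda1}$ for the elements of~$\Sigma_{\lambda}$
above the corresponding transpositions.  This agrees
with~\eqref{eq:defs}, where every word of the form
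$\swap{\kappa}{\lambda x}$ is a conjugate of
$\swap{01}{00x} \in \Sigma_{00}$ by an element of~$\Sigma$.

\subsection{\boldmath Relations~\R4: conditions (C) and~(S) on~$X^{2}$}

Condition~(C) asks that
\[
[\swap{\kappa}{\lambda x}, \swap{\mu}{\nu y}] = 1
\]
for distinct $\kappa,\lambda,\mu,\nu \in X^{2}$ and all $x,y \in X$.
Conjugating~\R4 by~$\Sigma$ gives this whenever $(x,y) \neq (0,0)$.  For
the last case we follow~\cite{BQ}.  Let $z = e^{c} = \swap{000}{001}$.
Since $e$ commutes with~$a$, the element~$z$ commutes with
\[
a^{c} = c^{a} = (d_{0}d_{1})^{a} = \swap{10}{010} \, \swap{11}{011}.
\]
By the known cases, $\swap{11}{011}$ commutes with $T(10,00)$, which
contains~$z$.  Hence $\swap{10}{010}$ commutes with~$z$.  It also
commutes with~$\swap{11}{001}$, and therefore with
$\swap{11}{001}^{z} = \swap{11}{000}$.  Conjugation by~$\Sigma$ now
gives the case $(x,y) = (0,0)$, and (C) holds.

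By Lemma~\ref{lem:glue}, $\Sigma_{00,01}$ is a lift of
$\{000,001,010,011,10,11\}$.  It contains $c = d_{0}d_{1}$ and~$c^{a}$,
so by~\R2 it contains~$a$.  Since $a$ fixes the word~$11$, we obtain
\[
\swap{00}{01} = a \in \Sigma_{00,01}[\{000,001,010,011,10\}]
= \langle T(10,00), T(10,01) \rangle,
\]
which is~(S).

\subsection{\boldmath Relation~\R5: the expanded frame}

Apply Lemma~\ref{lem:expand} with $\alpha = 00$.  This gives a frame on
$\{000,001,01,10,11\}$ satisfying~(S).  Its subgroups generate~$G$,
because $b,c \in \Sigma_{00} = \Sigma'$ and
$a \in \Sigma_{00,01} = \Sigma'_{01}$.  To obtain~(C), we show that
$T'(000,01)$ commutes with $T'(10,11) = T(10,11)$.

We first locate the word~$\swap{000}{010}$.  By~\eqref{eq:defs} and a
calculation within~$\Sigma_{01}$,
\[
\swap{000}{010}^{c} = \swap{00}{10}^{\swap{00}{010}} = \swap{10}{010}.
\]
Both $c$ and~$\swap{10}{010}$ lie in $\Sigma'_{01}$, so
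$\swap{000}{010}$ does too.  Consequently
\[
T'(000,01) = \langle \swap{000}{010}, \swap{010}{011} \rangle
\qquad \text{and} \qquad
T'(10,11) = \langle \swap{10}{110}, \swap{110}{111} \rangle.
\]
By~(C) on~$X^{2}$, the element $\swap{010}{011} \in T(00,01)$ commutes
with~$T'(10,11)$.  Conjugate this statement by an element of~$\Sigma'$
that sends $01$, $10$, $11$ to $11$, $000$, $01$, respectively.  It then
says that $\swap{110}{111}$ commutes with~$T'(000,01)$.  The only pair
of generators left is $\swap{000}{010}$ and~$\swap{10}{110}$, and these
commute by~\R5.  This proves Proposition~\ref{prop:G}. \qed

\section{\boldmath Constructing the homomorphism from~$V$}
\label{sec:inverse}

It remains to prove Proposition~\ref{prop:criterion}.  Let the given
frame be on the basis~$B$, where $n = |B| \geq 5$.  Repeated use of
Lemma~\ref{lem:expand} gives, for every $m \geq n$, a basis~$B(m)$ with
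$m$~words and a frame on it satisfying (C) and~(S).  Here $B(n) = B$,
and $B(m+1)$ is the expansion of~$B(m)$ at an arbitrarily chosen
word~$\alpha_{m}$.  Writing $\Sigma(m)$ for the lift of~$B(m)$, we have
\begin{equation}
  \Sigma(m+1) = \Sigma(m)_{\alpha_{m}}, \qquad
  \Sigma(m+1)_{\lambda} = \Sigma(m)_{\alpha_{m}\lambda}
  \quad \text{for $\lambda \in B(m) \setminus \alpha_{m}$}.
  \label{eq:tower}
\end{equation}

Call a basis \emph{fine} if each of its words has a prefix in~$B$, or
equivalently if it is obtained from~$B$ by finitely many expansions.

\begin{lemma}
  \label{lem:cosets}
  One can assign to each fine basis~$D$, with $m$~words say, a right
  coset~$L(D)$ of~$\Sigma(m)$ whose elements carry~$B(m)$ to~$D$, in
  such a way that $L(B) = \Sigma(n)$ and
  \begin{equation}
    L(D_{\delta}) = \Sigma(m+1)\,g
    \qquad \text{whenever $g \in L(D)$ and $\alpha_{m} \cdot g = \delta$}.
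    \label{eq:L}
  \end{equation}
\end{lemma}

\begin{proof}
  We use~\eqref{eq:L} as a recursive definition.  The elements of~$L(D)$
  induce every bijection $B(m) \to D$, so a suitable~$g$ exists, and it
  carries $B(m+1)$ to~$D_{\delta}$.  Two choices of~$g$ differ on the
  left by an element of
  $\Sigma(m)[B(m) \setminus \alpha_{m}] \leq \Sigma(m+1)$, so they give
  the same coset.

  We must also check that the coset depends only on the
  basis~$D_{\delta}$.  If a basis is an expansion of two different fine
  bases, then these are $F_{\delta}$ and~$F_{\eta}$ for some fine
  basis~$F$ and distinct $\delta,\eta \in F$.  Let $m = |F|$ and
  $\alpha = \alpha_{m}$.  Choose $\lambda \in B(m) \setminus \alpha$,
  and then $g \in L(F)$ and $h \in \Sigma(m+1)$ with
  \[
  \alpha \cdot g = \delta, \qquad \lambda \cdot g = \eta, \qquad
  \alpha_{m+1} \cdot h = \lambda.
  \]
  Then $hg \in L(F_{\delta})$ and $\alpha_{m+1} \cdot hg = \eta$.  By
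  \eqref{eq:frame} and~\eqref{eq:tower}, the coset assigned
  to~$F_{\delta\eta}$ by way of~$F_{\delta}$ is
  \[
  \Sigma(m+2)\,hg = h\,\Sigma(m+1)_{\lambda}\,g
  = h\,\Sigma(m)_{\alpha\lambda}\,g.
  \]
  To go by way of~$F_{\eta}$, replace~$g$ with~$tg$, where
  $t = \swap{\alpha}{\lambda} \in \Sigma(m)$.  The result is
  $h\,\Sigma(m)_{\alpha\lambda}\,tg$.  This is the same coset, since
  $t \in \Sigma(m)_{\alpha\lambda}$ by~(S).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Say that a fine basis~$D$ \emph{suits} $v \in V$ if $v$ carries~$D$ to
  a fine basis.  Then every expansion of~$D$ also suits~$v$, and the
  basis~$X^{k}$ suits~$v$ for all large~$k$.  Suppose that $D$ suits~$v$
  and has $m$~words, and let $g \in L(D)$.  An element of~$V$ is
  determined by its effect on a basis, so there is a unique
  $g' \in L(D \cdot v)$ with $\pi(g') = \pi(g)v$.  Define
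  \[
  \psi(v) = g^{-1}g'.
  \]
  Replacing~$g$ with~$\sigma g$, where $\sigma \in \Sigma(m)$,
  replaces~$g'$ with~$\sigma g'$.  So $\psi(v)$ does not depend on~$g$.
  Given $\delta \in D$, we may therefore assume that
  $\alpha_{m} \cdot g = \delta$, and then
  $\alpha_{m} \cdot g' = \delta \cdot v$.  By~\eqref{eq:L}, we have
  $g \in L(D_{\delta})$ and $g' \in L(D_{\delta} \cdot v)$, so
  expanding~$D$ does not change~$\psi(v)$.  Any two bases that suit~$v$
  can be expanded to the same~$X^{k}$, and hence
  $\psi \colon V \to \Gamma$ is well defined.

  Given $v,w \in V$, take $D = X^{k}$ with $k$ so large that $D$
  suits~$v$ and $D \cdot v$ suits~$w$.  Choose $g$ and~$g'$ as above,
  and $g'' \in L(D \cdot vw)$ with $\pi(g'') = \pi(g')w$.  Then
  \[
  \psi(v)\psi(w) = g^{-1}g' \, (g')^{-1}g'' = g^{-1}g'' = \psi(vw),
  \]
  so $\psi$ is a homomorphism.  By construction, $\pi(\psi(v)) = v$ for
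  all $v \in V$.

  Finally, taking $g = 1$ in~\eqref{eq:L} shows inductively that
  $L(B(m)) = \Sigma(m)$.  For $\sigma \in \Sigma(m)$, we can therefore
  compute $\psi(\pi(\sigma))$ with $D = B(m)$, $g = 1$ and
  $g' = \sigma$, obtaining $\psi(\pi(\sigma)) = \sigma$.  The groups
  $\Sigma(n)$ and~$\Sigma(n+1)$ generate~$\Gamma$, because each
  $\Sigma(n)_{\lambda}$ is conjugate to $\Sigma(n+1)$ by an element
  of~$\Sigma(n)$.  Hence $\psi \circ \pi$ is the identity on~$\Gamma$,
  and $\pi$ is an isomorphism.
\end{proof}

\end{document}
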